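# Directed star arboricity: proofs of two conjectures of Amini, Havet, Huc and Thomassé

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the arcs of a digraph with maximum indegree $k\ge2$ can be partitioned into $2k$ galaxies, and that the arcs of a digraph with maximum degree $\Delta\ge3$ can be partitioned into $\Delta$ galaxies. Both bounds are sharp, and both were conjectured by Amini, Havet, Huc and Thomassé.

## 1. Introduction

Digraphs are finite and loopless, and opposite arcs are allowed. A digraph is *simple* if it has no parallel arcs. A *galaxy* is a vertex-disjoint union of stars, each directed away from its centre.

A *colouring* of a digraph assigns colours to the arcs so that arcs with a common head differ and consecutive arcs $uv,vw$ differ. Equivalently, each colour class is a galaxy. The least number of colours needed is the *directed star arboricity* $\operatorname{dst}(D)$, introduced by Guiduli [4]. We write $\Delta^-$ and $\Delta^+$ for the maximum in- and outdegree, and $\Delta$ for the maximum of $d^-(v)+d^+(v)$.

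Amini, Havet, Huc and Thomassé [1, Conjectures 2 and 4] conjectured that simple digraphs satisfy $\operatorname{dst}\le2\Delta^-$ when $\Delta^-\ge2$, and $\operatorname{dst}\le\Delta$ when $\Delta\ge3$. To my knowledge, the best previous results are these.

- In [1] it is proved that $\operatorname{dst}\le2\Delta^-+1$, improving the bound $\lceil5\Delta^-/2\rceil$ of Brandt and Gonzalez. The first conjecture is proved there for acyclic digraphs and for $\Delta^-,\Delta^+\le2$, and the second for $\Delta=3$.
- Gonçalves, Havet, Pinlou and Thomassé [3] proved $\operatorname{dst}\le\Delta+1$, and $\operatorname{dst}\le\Delta$ for acyclic digraphs.
- Guiduli [4] proved $\operatorname{dst}\le k+20\log k+84$ when both $\Delta^-$ and $\Delta^+$ are at most $k$.

We prove both conjectures in full.

**Theorem 1.** Every simple digraph with $\Delta^-\ge2$ satisfies $\operatorname{dst}\le2\Delta^-$.

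**Theorem 2.** Every simple digraph with $\Delta\ge3$ has a galaxy covering all vertices of degree $\Delta$. Consequently $\operatorname{dst}\le\Delta$.

Theorem 1 is sharp for every $\Delta^-$ by a construction of Brandt (see [1]). Theorem 2 is sharp for in-stars. Directed odd cycles show that the degree hypotheses are needed.

**Method.** The approach to Theorem 1 comes from the work of Huang, Yu and Zhou [5] on strong edge-colouring, which refines a scheme of Steger and Yu [8]. They split the edges of a bipartite graph into classes having degree at most one on one side, and give each class its own palette. They choose the split to control the cycles of bad parity, and colour outwards from carefully chosen roots.

We likewise split the arcs into classes of indegree one, with two colours per class, so that odd cycles are the only obstruction. The main new device is to let two vertices, the *poles*, each receive both in-arcs from a single class. Suitably placed poles break all the cycles. Theorem 2 has a separate, shorter proof in Section 6.

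## 2. Preliminaries

Paths and cycles are directed unless stated otherwise. Auxiliary digraphs may have parallel arcs. An *input* is an arc with a head but no tail. For a vertex set $W$, let $\rho(W)$ be the number of arcs entering $W$, inputs included.

A *$k$-instance* is a digraph with inputs in which every vertex has exactly $k$ in-arcs, and every input has a list of $k$ colours from $\{1,\dots,2k\}$. Write $S(v)$ for the set of colours on the in-arcs of $v$. The *list* of an arc with tail $v$ is the complement $\overline{S(v)}$. A colouring of the instance gives every arc a colour from its list, with distinct colours at each head.

Every digraph with $\Delta^-\le k$ extends to a $k$-instance by adding inputs. Once the lists of the arcs entering a set $W$ are known, $W$ is an instance with those arcs as inputs. We may therefore colour strong components one at a time, in topological order. A one-vertex instance is always colourable.

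A *branching* is an acyclic digraph with indegrees at most one. Its *roots* are its vertices of indegree zero. A branching can be coloured with two colours, and the colours of the arcs leaving roots may be prescribed.

**Edmonds' theorem** ([2]; see [7, Chapter 53]). Let $R_1,R_2$ be nonempty vertex sets in a digraph without inputs. There are arc-disjoint spanning branchings with root sets $R_1,R_2$ if and only if every nonempty set $W$ is entered by at least $|\{i:R_i\cap W=\emptyset\}|$ arcs.

Suppose every vertex has two in-arcs. A *split* divides the arcs into a red class and a blue class so that each vertex has one in-arc in each class and neither class contains a cycle.

**Lemma 3.** Let some inputs be prescribed red and some blue. Suppose every nonempty set $W$ has $\rho(W)\ge2$, and the arcs entering $W$ are not all prescribed to the same class. Then some split respects the prescriptions.

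*Proof.* Add a vertex $o$ as the tail of all unprescribed inputs. Let $R_1$ consist of $o$ and the heads of the red inputs, and define $R_2$ likewise for blue. Delete the prescribed inputs. A set missing both $R_i$ keeps at least two entering arcs, and a set missing one keeps at least one. Apply Edmonds' theorem and restore the prescribed inputs. ∎

## 3. Three tools for four colours

### 3.1. Elimination

**Lemma 4.** Let $I$ be a strong 2-instance with at least two vertices, except that some inputs may have singleton lists. Suppose $f$ inputs have two-element lists and $g$ have singleton lists. Let $X_1,\dots,X_b$, with $b\ge0$, be a maximal family of disjoint proper vertex sets with $\rho(X_i)=1$. Suppose that, for each $i$, the arcs with heads in $X_i$ can be 4-coloured. If $b+f\ge1$ and $b+f+g\ge2$, then $I$ is colourable.

*Proof.* Since $I$ is strong, the arc entering $X_i$ is not an input. Fix a colouring $\varphi_i$ for $X_i$ in which that arc has colour 1. We shall use $\pi\circ\varphi_i$ for some permutation $\pi$ of the colours. Each arc leaving $X_i$ then has list $\pi(L)$ for a fixed pair $L$.

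Contract each $X_i$ to a node, called a *block*, and give it a dummy input that will not be coloured. Prescribe the singleton inputs blue. A nonempty proper set of nodes is entered by an arc with a tail. It is also entered by a second arc, either because it contains a block or by maximality of the family. The numerical hypotheses handle the set of all nodes. So Lemma 3 gives a split.

Now allow some arcs with tails to be *negated*, meaning that the list is replaced by its complement. We show by induction that every such system of vertices and blocks is colourable, provided it has a split in which the singleton inputs are blue.

Let the current system have $b$ blocks, $f$ inputs with two-element lists, $n_1$ vertices with a singleton input, and $n_2$ other vertices. Tracing red arcs backwards shows that $b+f\ge1$. The number of arcs with tails is therefore
$$2n_2+n_1+b-f<2n_2+n_1+2b.$$
So one of three cases occurs.

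*(i) Some node has no out-arc.* Delete it and colour it last.

*(ii) Some block has exactly one out-arc $e$, with list $\pi(L)$.* Delete the block, turn $e$ into an input with any two-element list, and apply induction. Suppose $e$ gets colour $d$ and the arc entering the block has list $L_1$. Choose $i\in L_1\setminus\{d\}$ and $j\in L\setminus\{1\}$, and take $\pi$ with $\pi(1)=i$ and $\pi(j)=d$.

*(iii) Some vertex $v$ without a singleton input has exactly one out-arc $e$.* Let $e_1,e_2$ be its in-arcs, with lists $L_1,L_2$, where $e_1$ is in the class of $e$. Delete $v$ and $e_2$, and merge $e_1$ and $e$ into one arc. The result still has a split and has no loop. Give the new arc the list $L_1$ if $e$ is negated, and $\overline{L_1}$ otherwise.

Apply induction, and give $e$ the colour $d$ of the new arc. If $e$ is negated, colour $e_1$ with $d$ and colour $e_2$ differently. Otherwise colour $e_2$ from $L_2\setminus\{d\}$ and give $e_1$ a different colour from $L_1$. Since $d\notin L_1$, we get $d\notin S(v)$. ∎

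### 3.2. Making one vertex mixed

Call the colours 1, 2 red and the colours 3, 4 blue. The pairs $\{1,2\}$ and $\{3,4\}$ are *pure*, and the other four pairs are *mixed*. A vertex $v$ is mixed if $S(v)$ is.

The abelian group $\Gamma=\langle(1\,2),(3\,4)\rangle$ fixes the pure pairs and acts simply transitively on the mixed pairs. An arc is *twisted* by $\gamma\in\Gamma$ if its list is the image under $\gamma$ of its usual list.

**Lemma 5.** Let $I$ be a 2-instance with $\rho(W)\ge2$ for every nonempty $W$, and let $u$ be a vertex reachable from a cycle. Parallel arcs and twisted arcs are allowed, but only with tail $u$. Then $I$ has a colouring in which $u$ is mixed.

*Proof.* Consider a strong component whose entering lists are known. Call it *good* unless these lists all equal the same pure pair.

A good component can be coloured with all its vertices mixed. Indeed, prescribe each input with a pure list to the corresponding class and apply Lemma 3. Then colour each class outwards from the inputs, using its own two colours. A component that is not good and does not contain $u$ can still be coloured, by renaming the colours.

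Any component entered from a mixed vertex is good. Hence:

(∗) Suppose we colour components in topological order, and a coloured mixed vertex has a path to the uncoloured vertex $u$ through uncoloured vertices. Then we can finish so that every vertex reachable from $u$ is mixed.

We use induction on the number of vertices. Let $C$ be a strong component that contains a cycle and reaches $u$. If $u\notin C$, use induction on $C$ to make the last vertex of $C$ on a path to $u$ mixed, and apply (∗). If $u\in C\ne I$, apply induction to $C$ directly. So assume that $I$ is strong, and that all inputs have the same pure list $P$.

There are at least two inputs, and their heads are distinct. Choose a head $x_0$ nearest to $u$ and another head $x$. Then $x\ne u$, and $x_0$ reaches $u$ in $I-x$. Set $S(x)=P$, so that the arcs leaving $x$ become inputs of $I-x$ with list $\overline P$.

Take an initial strong component $K$ of $I-x$ that reaches $u$. It is entered by an arc from $x$. If it also has an original input, it is good. This happens in particular if $u\in K$, since then $x_0\in K$. Otherwise $K$ is entered only from $x$. As there are no parallel arcs from $x$, it contains a cycle, so by induction any chosen vertex of $K$ can be made mixed.

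In all cases, using (∗) if $u\notin K$, we can colour $I-x$ so that everything reachable from $u$ is mixed. This includes the unique in-neighbour $x'$ of $x$. So $x'x$ can take a colour of $P$, and the input at $x$ takes the other. ∎

### 3.3. Two poles

In this subsection there are no inputs, and all indegrees are 2. A *polar split* with *poles* $x,z$ divides the arcs into red and blue so that:

1. The in-arcs of $x$ are blue and its out-arcs are red. The reverse holds at $z$. Every other vertex has one in-arc in each class.
2. Neither class contains a cycle.
3. The two red $x$–$z$ paths, obtained by tracing back from $z$, are internally disjoint. So are the two blue $z$–$x$ paths.

**A polar split gives a 4-colouring.** If $z$ is separated into two sinks, the red arcs form a branching. The two in-arcs of $z$ descend from different arcs leaving $x$, so they can be given different red colours. The same argument applies to blue.

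**Lemma 6.** Let $D$ be a simple digraph on $n\ge3$ vertices with all in- and outdegrees 2. Suppose $\rho(W)\ge3$ whenever $2\le|W|\le n-2$. Then for every vertex $s$ there is a polar split in which $s$ is not a pole.

*Proof.* Deleting one arc leaves $D$ strong. So does deleting one vertex $c$: a nonempty proper subset of $V-c$ entered only from $c$ would have $\rho\le2$ and, by simplicity, at least two vertices.

A *frame* $H$ consists of an arc $zx$ and two internally disjoint $x$–$z$ paths $P_1,P_2$. We require that $s\notin\{x,z\}$, and that $z$ lies in the weak component $M$ of $D-A(H)$ containing $s$. A frame exists by Menger's theorem: let $z$ be an in-neighbour of $s$, and let $x$ be its other out-neighbour.

In $D-A(H)$, the vertex $z$ has just one out-arc, $x$ has just one in-arc, and every other vertex has equal, positive in- and outdegree. So $M$ has an Euler trail from $z$ to $x$, and all other components are strong. In particular, the notion of a frame is invariant under reversing all arcs.

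Choose a frame for which $M$ has the most vertices. We claim that $M$ is spanning. Suppose instead that $U=V\setminus V(M)\neq\emptyset$, and put $G=D-A(M)$. Then $G$ contains every arc incident with $U$. In $G$, every vertex other than $x,z$ has equal in- and outdegree.

Take an arc $bm$ from $U$ to $M$; it belongs to $H$. Let $K$ be the component of $D-A(H)$ containing $b$, and let $bb'$ be the arc of $K$ leaving $b$. Two internally disjoint $b'$–$b$ paths in $G$ would form, with $bb'$, a frame avoiding $A(M)\cup\{bm\}$. That would contradict maximality.

So all $b'$–$b$ paths in $G$ pass through some $c$, which is either a vertex other than $b,b'$ or the arc $b'b$. As $K$ is strong, $c$ belongs to $K$. Moreover, $c$ is a vertex of $H$. Otherwise we could follow a $b'$–$b$ path of $D-c$ until it first meets $H$, and then continue in $H$ to $b$.

Let $T$ be the set of vertices that reach $b$ in $G-c$, and let $T'$ be the set reachable from $b'$ in $G-c$. These sets are disjoint. Since $zx$ is the only arc of $G$ leaving $z$, the set $T$ contains both or neither of $x,z$. If it contains both, reverse all arcs and use $T'$ instead. We obtain a set $T$ satisfying:

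(†) $T$ avoids $x,z,c$ and meets $K$, and every arc of $G$ entering $T$ has tail $c$.

Take $T$ minimal subject to (†), and put $Z=T\cup\{c\}$. Say $c\in P_1$. Then $Z$ meets $H$ in a subpath $P_1[c,d]$. If this subpath lay in $U$, the only arcs of $D$ entering $Z\cap U$ would end at $c$. This is impossible because $2\le|Z\cap U|\le n-3$. So $P_1[c,d]$ contains an arc $e$ from $U$ to $M$.

A $c$–$d$ path in $G[Z]-e$ could replace $P_1[c,d]$ and enlarge $M$. So the set $Z'$ of vertices of $Z$ not reachable from $c$ in $G[Z]-e$ contains $d$. Only $e$ enters $Z'$ in $G$. Hence only one arc of $G$ leaves $Z'$, namely the arc of $P_1$ leaving $d$.

Both of these arcs belong to $H$, so $K$ is disjoint from $Z'$. Thus $T\setminus Z'$ satisfies (†), contradicting minimality. This proves that $M$ is spanning.

Apply Lemma 3 to $D-\{x,z\}$, treating the arcs of $P_1,P_2$ as red inputs and the second out-arc of $z$ as a blue input. The hypothesis holds because the Euler trail enters every nonempty set and only one input is blue. Make the in-arcs of $z$ red and those of $x$ blue. This is a polar split: its red paths are $P_1,P_2$, and one of its blue paths is the arc $zx$. ∎

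For vertex sets $Y,W$, let $\mu_Y(W)$ be the number of arcs entering $W$, where arcs with a common tail in $Y$ count as one. The function $\mu_Y$ is submodular. Indeed, the arcs with tails outside $Y$ contribute a cut function, and each $y\in Y$ contributes the submodular function
$$\mathbf 1\big[W\cap(N^+(y)\cup\{y\})\ne\emptyset\big]-\mathbf 1[y\in W].$$

**Proposition 7.** Let $Y$ be a nonempty proper vertex set of $D$ such that:

(a) $D[Y]$ is strong, and all arcs entering $Y$ have the same tail $s$;

(b) $\mu_Y(W)\ge2$ for every nonempty $W$ contained in $Y$ or in $V\setminus Y$.

Then $D$ has a polar split with both poles in $Y$.

*Proof.* We use induction on $|V|$. By (b), $|Y|\ge2$ and no parallel arcs have their tail in $Y$. We first describe the reductions.

*Deletion and suppression.* Suppose $v$ has in-arcs $uv,wv$ and exactly one out-arc $vt$. To *suppress $v$ along $uv$* is to delete $v$ and add an arc $ut$. A polar split of the result, with poles in $Y$, lifts to $D$ as follows. Say $ut$ is red, so that $u\neq z$.

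- If $w\ne x$, make $uv,vt$ red and $wv$ blue.
- If $w=x$, then $u\ne x$. Make $wv,vt$ red and $uv$ blue.

Conditions 1–3 are preserved. Likewise, a deleted vertex of outdegree zero can be restored, since its in-arcs do not both come from one pole.

Suppose $v\ne s$, and that $v,t$ lie on the same side of the partition $(Y,V\setminus Y)$. If suppression along $wv$ destroys (b), a violating set contains $t$. Adding $v$ to it gives an *obstacle* $T$. This is a set on that side which contains $v,t$ and has $\mu_Y(T)=2$, where $uv$ alone contributes one and all other entering arcs together contribute one.

*At least one of the two suppressions preserves (b)*, and hence creates no loop. Otherwise there are obstacles $T,T'$ for both, and submodularity gives $\mu_Y(T\cap T')=2$. The arcs $uv,wv$ enter $T\cap T'$, and neither is counted together with any other entering arc. So no other arc enters. Then only $vt$ enters $(T\cap T')-v$, contradicting (b).

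*Contraction.* Suppose $\rho(O)=2$ and all nonempty subsets of $O$ have $\rho\ge2$. Contract $O$ to one vertex. A polar split in which that vertex is not a pole lifts to $D$: one arc entering $O$ is red and the other is blue, so Lemma 3 applies inside $O$.

**Step 1: $O=V\setminus Y$ has at least two vertices.** All out-arcs of vertices of $O-s$ end in $O$. If one of these vertices has outdegree at most one, delete or suppress it and apply induction.

Otherwise, counting arcs with heads in $O$ gives $2|O|\ge\rho(O)+2(|O|-1)$. So $\rho(O)=2$. Contracting $O$ preserves (a) and (b), and induction applies.

From now on $V=Y\cup\{s\}$. By (b), $s$ has two distinct in-neighbours $b_1,b_2$.

**Step 2: some $v\in Y$ has outdegree one.** Its out-neighbour $t$ lies in $Y$, so $v\notin\{b_1,b_2\}$. Let $D'$ result from a suppression of $v$ that preserves (b). Let $Y'$ be the set of vertices that reach $t$ in $D'-s$. Since $t$ reaches all of $D'-s$, the set $Y'$ satisfies (a).

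Condition (b) for $Y'$ is inherited by all sets avoiding $s$. To apply induction, it remains to choose the suppression so that

(‡) $\mu_{Y'}(W)\ge2$ in $D'$ whenever $s\in W$ and $W\cap Y'=\emptyset$.

Label $b_1,b_2$ so that $D[Y]$ has a $t$–$b_1$ path $Q$ avoiding $b_2$. Note that $Q$ avoids $v$. Label the in-arcs $uv,wv$ so that some $b_2$–$t$ path in $D[Y]$ avoids $uv$.

If suppression along $wv$ preserves (b), use it. Then $t,b_2\in Y'$, and the paths $Q+b_1s$ and $b_2s$ meet only at $s$. This gives (‡).

Otherwise take an obstacle $T\subseteq Y$ and suppress along $uv$. The arcs entering $T$ other than $uv$ have a common tail $c$, and if $c=s$ there is only one such arc. There is a $c$–$t$ path $R$ whose vertices after $c$ lie in $T-v$. If there were none, the vertices of $T-v$ not reachable in this way would form a set entered only by $vt$.

Every vertex of $Y\setminus T$ now lies in $Y'$. To see this, follow a path in $D[Y]$ until it is about to enter $T$, and finish with $ut$ or with $R$. An out-neighbour of $s$ in $T-v$ is either $t$ or a vertex of $R$. Thus all out-neighbours of $s$ in $D'$ lie in $Y'$.

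For $W\ne\{s\}$ as in (‡), it follows that $\mu_{Y'}(W)\ge\mu_{Y'}(W-s)\ge2$. For $W=\{s\}$, use $b_1\ne b_2$.

**Step 3: all vertices of $Y$ have outdegree at least two.** By (b), so does $s$. Hence all outdegrees equal 2, and $\rho(W)=\rho(V\setminus W)\ge2$ for every nonempty proper $W$. Also $D$ is simple, since every vertex of $Y$ has an in-neighbour in $Y$.

If Lemma 6 applies, we are done. Otherwise take a minimal $W\subseteq Y$ with $2\le|W|\le|V|-2$ and $\rho(W)=2$. An initial strong component of $D[W]$ receives both entering arcs. It is not a single vertex, since the rest of $W$ would then violate (b). So $D[W]$ is strong, by minimality.

Every vertex of $W$ therefore has an out-arc inside $W$, and the two arcs leaving $W$ have distinct tails. Contract $V\setminus W$ and apply induction with $W$ in place of $Y$. ∎

## 4. Indegree two

**Theorem 8.** Every simple 2-instance is colourable.

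*Proof.* Let $I$ be a counterexample with the fewest vertices. It is strong and has at least two vertices. By minimality and Lemma 4, one of the following holds:

- there is exactly one input, and no proper set has $\rho=1$;
- there is no input, and no two disjoint sets have $\rho=1$.

**Case 1: there is one input.** Let its head be $r$ and its list be $\{1,2\}$, and set $S(r)=\{1,2\}$. By simplicity, every vertex of $I-r$ has an in-neighbour in $I-r$, so it is reachable from a cycle of $I-r$. Lemma 5 colours $I-r$ so that the in-neighbour $u$ of $r$ is mixed. Give $ur$ a red colour and give the input the other red colour.

**Case 2: there is no input, and some $X$ with $\rho(X)=1$ is disjoint from a cycle.** By minimality, the arcs with heads in $X$ have a colouring $\varphi$. Rename the colours so that some arc $e_0$ leaving $X$ has a pure list and the arc $e$ entering $X$ has colour 1.

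Contract $X$ to a vertex $u$ and give $u$ an input with list $\{3,4\}$. Treat each arc leaving $X$ according to its list $L$ under $\varphi$:

(R) If $L$ is pure, the arc becomes an input with list $L$. If $L$ is mixed, it becomes an arc from $u$, twisted by the element of $\Gamma$ taking $\{2,4\}$ to $L$.

Every nonempty set avoiding $u$ has $\rho\ge2$, since it is disjoint from $X$. A set containing $u$ is entered by the new input and by another arc. For the whole vertex set this arc is $e_0$, and otherwise it exists because $I$ is strong. Also $u$ is reachable from a cycle.

Lemma 5 gives a colouring with $S(u)=\gamma\{1,3\}$ for some $\gamma\in\Gamma$. The arc $e$ has colour $\gamma(1)$, and each arc treated by (R) has list $\gamma(L)$. So $\gamma\circ\varphi$ completes a colouring of $I$.

**Case 3: there is no input, and every nonempty set disjoint from a cycle has $\rho\ge2$.** Choose a minimal nonempty proper set $Y$ whose entering arcs all have the same tail $s$. Such sets exist, for example $V-v$.

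By minimality $I[Y]$ is strong, and by simplicity $|Y|\ge2$. Every nonempty proper subset of $Y$ is entered from two different vertices. Also $\rho(Y)\ge2$, since otherwise deleting the head of the entering arc would give a smaller choice of $Y$. As $Y$ contains a cycle, all nonempty subsets of $V\setminus Y$ have $\rho\ge2$.

So Proposition 7 colours $I$, unless some nonempty $W\subseteq V\setminus Y$ is entered only from a single vertex $x\in Y$. Suppose that such a $W$ exists. By simplicity it contains a cycle.

Apply Lemma 5 to $Y$, with all entering lists equal to $\{3,4\}$, to make $x$ mixed. Rename the colours so that the entering lists become $\{2,4\}$ and $S(x)=\{1,2\}$. Call this colouring $\varphi$. Form an instance $J$ on $V\setminus Y$ by applying (R), with $u=s$, to the arcs leaving $Y$. All arcs from $x$ to $V\setminus Y$ become inputs.

We check that $\rho_J(A)\ge2$ for each nonempty $A\subseteq V\setminus Y$.

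- If $s\notin A$, then $\rho_J(A)=\rho_I(A)\ge2$.
- If $A$ meets $W$, at least two arcs enter $A\cap W$ in $I$. Each has its tail in $\{x\}\cup(W\setminus A)$, so it enters $A$ in $J$.
- If $s\in A$ and $A$ misses $W$, then $\rho_J(A)\ge\rho_I(A\cup Y)\ge2$, since $W$ contains a cycle.

Taking $A=\{s\}$ shows that (R) created no loop. The cycle in $W$ reaches $s$ in $J$, because $Y$ is entered only from $s$. Lemma 5 therefore colours $J$ with $S(s)=\gamma\{1,3\}$ for some $\gamma\in\Gamma$. Again $\gamma\circ\varphi$ completes a colouring of $I$.

Every case gives a contradiction. ∎

## 5. Indegree three, and the proof of Theorem 1

**Theorem 9.** Every simple 3-instance is colourable.

*Proof.* We may assume that the instance $I$ is strong and has at least two vertices. We reserve two of the six colours as *green*.

**Case 1: there is an input.** Choose the green pair to meet the list of some input $e_0$ in exactly one colour. Call an input *heavy* if its list contains both green colours, and *light* otherwise.

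Suppose there is no heavy input. Use green on $e_0$ and on a spanning branching whose only root is the head of $e_0$. Every remaining input has at least two non-green colours, so Theorem 8 colours the rest.

Now suppose there is a heavy input. Then $\rho(V)\ge2$, so every set with $\rho=1$ is proper and has no input. Let $R_1$ be the set of heads of heavy inputs. Let $R_2$ consist of the heads of light inputs together with all vertices of all sets with $\rho=1$.

A nonempty set missing one $R_i$ is proper, so an arc with a tail enters it. A nonempty set missing both has no input and has $\rho\ge2$. Edmonds' theorem therefore gives arc-disjoint spanning branchings $B_1,B_2$ with root sets $R_1,R_2$.

Use green on $B_1$ and on one heavy input at each vertex of $R_1$. The remaining arcs form a 2-instance $J$ on the non-green colours, except that its heavy inputs have singleton lists. Since $I$ is strong, each vertex has at most one singleton input in $J$.

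Colour the strong components $Q$ of $J$ in topological order. One-vertex components are immediate, and Theorem 8 handles those without a singleton input. For the rest, Lemma 4 applies, using Theorem 8 for the sets $X_i$, provided some arc of $J$ other than a singleton input enters $Q$.

Suppose no such arc enters $Q$. Then no arc of $B_2$ enters $Q$, so $Q$ meets $R_2$. As $Q$ has no light input, it meets a set $X$ with $\rho_I(X)=1$. Since $X$ misses $R_1$, its entering arc lies in $B_1$. So no arc of $J$ enters $X$, and $Q\subseteq X$. But $Q$ has an input of $I$ and $X$ has none, a contradiction.

**Case 2: there is no input.** We first find an arc $zx$ such that $x$ reaches every vertex of $I-z$ and there are two internally disjoint $x$–$z$ paths.

Fix a vertex $r$. Let $U(y)$ be the set of vertices $v\ne y$ such that every $r$–$v$ path contains $y$. Note that $U(r)=V-r$. Choose $y$ with $U(y)$ nonempty and as small as possible. For $c\in U(y)$ we have $U(c)\subseteq U(y)-c$, so $U(c)=\emptyset$.

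Let $Y$ be an initial strong component of $I[U(y)]$. It is entered only from $y$. Let $x$ be the last vertex of $Y$ on a path from $Y$ to $r$. By simplicity, $x$ has an in-neighbour $z\in Y$.

For each $c\in Y-x$, the vertex $x$ reaches $r$, and hence every vertex, in $I-c$. In particular this holds for $c=z$, and no vertex of $Y\setminus\{x,z\}$ separates $x$ from $z$. No vertex outside $Y$ does so either, because $Y$ is strong. Nor does the arc $xz$, if present: $x$ reaches $r$ avoiding $z$, and $r$ reaches $z$ avoiding $x$. Menger's theorem gives the two paths.

Choose the two paths with minimum total length, and add all arcs leaving $x$. Then $z$ has two chosen in-arcs, $x$ has none, and every other vertex has at most one. Extend the chosen arcs within $I-z$ to a spanning branching of $I-z$ whose only root is $x$. All chosen arcs can be coloured green, because the two entering $z$ descend from different arcs leaving $x$ and none leaves $z$.

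By Theorem 8, colour the remaining arcs of $I-x$ with the four other colours. Only one of these colours enters $z$, and no non-green arc leaves $x$. So the three arcs entering $x$ have at least 2, 2 and 3 available non-green colours. Colour them greedily in that order. ∎

**Proof of Theorem 1.** Write $\Delta^-=k_1+\dots+k_m$ with each $k_i\in\{2,3\}$. Distribute the in-arcs at each vertex among $m$ subdigraphs so that the $i$th has maximum indegree at most $k_i$. Colour them with disjoint palettes of $2k_i$ colours, using Theorems 8 and 9. ∎

## 6. Proof of Theorem 2

All digraphs in this section are simple. Matchings refer to the underlying multigraph, and every matching is a galaxy. A galaxy *covers* the ends of its arcs, and is *spanning* if it covers every vertex.

A digraph is *factor-critical* if deleting any one vertex leaves a digraph with a perfect matching. Call a digraph *odd* if it is strong and all its strong subdigraphs have odd order. The link between spanning galaxies and strong subdigraphs of even order is due to [3], as is the strategy of removing galaxies to lower degrees. We prove the form that we need.

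**Lemma 10.** A factor-critical digraph $K$ with no spanning galaxy is odd.

*Proof.* Let $uv$ be an arc. The symmetric difference of perfect matchings of $K-u$ and $K-v$ contains an undirected $u$–$v$ path of even length. With $uv$ it forms an undirected odd cycle $C$ such that $K-V(C)$ has a perfect matching.

If $C$ is not directed, some vertex is the tail of both its arcs on $C$. These two arcs, with a matching of all the remaining vertices, form a spanning galaxy. Hence every arc lies on a directed cycle. As $K$ is connected, it is strong.

Suppose $K$ has a strong subdigraph of even order. Build that subdigraph from one vertex by directed ears, and stop after the first ear with an odd number of internal vertices. The part before this ear is built from ears of odd length, so it is factor-critical [6]. We therefore obtain a set $S$ such that $K[S]$ is strong and has a perfect matching.

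Every branching contains a galaxy covering all its non-roots: repeatedly remove the parent of a deepest leaf together with its children. Apply this to a spanning branching of $K$ with root set $S$. Let $B$ be the set of vertices of $S$ that the resulting galaxy covers; they are all centres.

If $B=\emptyset$, add the perfect matching of $K[S]$. Otherwise add a galaxy covering $S\setminus B$, taken from a spanning branching of $K[S]$ with root set $B$. Either way we obtain a spanning galaxy, a contradiction. ∎

**Lemma 11.** Let $K$ be an odd digraph with more than one vertex. For every vertex $r$, some vertex other than $r$ has degree 2. In particular, at least two vertices have degree 2.

*Proof.* Call an arc $pq$ *thin* if $d^+(p)=d^-(q)=1$ and $r\notin\{p,q\}$. We first show that a thin arc exists.

Take a maximal proper set $S\ni r$ that induces a strong subdigraph. By maximality, every ear attached to $S$ that has an internal vertex contains all of $V\setminus S$. Let $p_1,\dots,p_m$ be the internal vertices of such an ear, in order. Then $m$ is even. Arcs from $S$ enter only $p_1$, arcs to $S$ leave only $p_m$, and there is no arc $p_ip_j$ with $j>i+1$.

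Thus $d^-(p_m)=1$. Let $l\ge1$ be least with $d^-(p_{l+1})=1$. If $p_lp_{l+1}$ is not thin, there is an arc $p_lp_h$ with $h<l$. As $K$ is odd, $l-h$ is even, so $l\ge3$.

By the choice of $l$ there is an arc $p_jp_{l-1}$ with $j>l-1$, and $j-l+1$ is even. Then $\{p_h,\dots,p_j\}$ induces a strong subdigraph of even order, a contradiction. So a thin arc exists.

Now suppose that every vertex other than $r$ has degree at least 3. Then the thin arcs are vertex-disjoint. Let $Z$ be the set of their ends. A cycle through one end of a thin arc uses that arc, and so does a path with that end in its interior. Hence $K[Z]$ is acyclic, since any cycle in it would be even.

Each sink of $K[Z]$ is the head of a thin arc, so it has at least two out-neighbours, all outside $Z$. Likewise each source of $K[Z]$ has at least two in-neighbours, all outside $Z$. In particular $|V\setminus Z|\ge2$.

Define $K'$ on $V\setminus Z$ by including the arc $ab$, for $a\ne b$, whenever $K$ has an $a$–$b$ path with interior in $Z$. Then $K'$ is strong. Each strong subdigraph of $K'$ lifts to one of $K$ by adding both ends of some thin arcs, so $K'$ is odd. Hence $K'$ has a thin arc $ab$.

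This is not a thin arc of $K$. So $a$ has an out-neighbour in $Z$, or $b$ has an in-neighbour in $Z$. By reversing all arcs if necessary, assume the former.

Follow a path from $a$ through $Z$ to a sink $q$ of $K[Z]$. Since $ab$ is thin in $K'$, the out-neighbours of $q$ lie in $\{a,b\}$, so they are exactly $a$ and $b$. Let $p$ be a source of $K[Z]$ that reaches $q$ within $Z$. Its in-neighbours likewise lie in $\{a,b\}$, so they include $b$. Thus $ba$ is an arc of $K'$, and $K'$ has a 2-cycle. This contradicts its oddness. ∎

**Proof of Theorem 2.** By the Gallai–Edmonds theorem [6], there is a vertex set $A$ with two properties. Every weak component of $D-A$ has a perfect matching or is factor-critical. Moreover, $A$ can be matched into distinct factor-critical components.

Call a factor-critical component $K$ *bad* if it has no spanning galaxy and all its vertices have degree $\Delta$ in $D$. At least $\Delta$ arcs join a bad component to $A$. This is clear if $K$ is a single vertex. Otherwise, by Lemmas 10 and 11, the number of such arcs is at least $2(\Delta-2)\ge\Delta-1$. It also has the parity of $\Delta|V(K)|$, which is that of $\Delta$.

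Consider the bipartite multigraph between $A$ and the factor-critical components. Vertices of $A$ have degree at most $\Delta$, so Hall's theorem gives a matching covering all bad components. Another matching covers $A$. By the Mendelsohn–Dulmage theorem [6], a single matching covers both.

Take the corresponding arcs of $D$, and complete them inside each component of $D-A$ as follows.

- In a matched factor-critical component, match the remaining vertices.
- In a component with a perfect matching, use that matching.
- An unmatched factor-critical component is not bad. Use a spanning galaxy, or a matching that misses only a vertex of degree less than $\Delta$.

The result is a galaxy covering every vertex of degree $\Delta$.

Removing this galaxy lowers the maximum degree. After at most $\Delta-3$ such removals, the maximum degree is at most 3. Every digraph of maximum degree at most 3 has $\operatorname{dst}\le3$ [1, Theorem 5]. Hence $\operatorname{dst}(D)\le\Delta$. ∎

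## References

1. O. Amini, F. Havet, F. Huc and S. Thomassé, WDM and directed star arboricity, *Combin. Probab. Comput.* 19 (2010), 161–182. Numbering follows arXiv:0705.0315.
2. J. Edmonds, Edge-disjoint branchings, in *Combinatorial Algorithms* (R. Rustin, ed.), 1973, 91–96.
3. D. Gonçalves, F. Havet, A. Pinlou and S. Thomassé, On spanning galaxies in digraphs, *Discrete Appl. Math.* 160 (2012), 744–754.
4. B. Guiduli, On incidence coloring and star arboricity of graphs, *Discrete Math.* 163 (1997), 275–278.
5. M. Huang, G. Yu and X. Zhou, The strong chromatic index of $(3,\Delta)$-bipartite graphs, *Discrete Math.* 340 (2017), 1143–1149.
6. L. Lovász and M. D. Plummer, *Matching Theory*, North-Holland, 1986.
7. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
8. A. Steger and M.-L. Yu, On induced matchings, *Discrete Math.* 120 (1993), 291–295.
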